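# Rulings of ℚ-homology planes and of rational affine surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the smooth locus of every normal $\mathbb Q$-acyclic surface is ruled by rational curves with at most $27$ punctures, and with at most $19$ punctures if the surface is singular. No assumption is made on the Kodaira dimension. The main step is an unconditional form of the Negativity Conjecture, with the coefficient $\frac12$ replaced by any number smaller than $\frac1{11}$. More generally, every smooth rational affine surface of general type has a ruling whose number of punctures is bounded by an explicit quadratic function of its Euler characteristic. Examples show that quadratic growth is optimal.

All varieties are defined over $\mathbb C$.

## 1. Main results

A *$\mathbb Q$-homology plane* is a normal surface $S'$ with the rational homology of a point. Denote its smooth locus by $S_0$. The structure theory of these surfaces rests on the existence of rulings of $S_0$.

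**Definition 1.1.** A *ruling with $n$ punctures* of a smooth surface is a surjective morphism onto a smooth curve whose general fiber is $\mathbb P^1$ with $n$ points removed.

If $\overline\kappa(S_0)<2$ then $S_0$ has a ruling with one or two punctures, with five exceptions. Three of them are smooth and were found by Fujita [Fu]. The two singular ones were found by Palka [P1], [P2].

If $\overline\kappa(S_0)=2$, the structure theorems for open surfaces give no ruling. For a smooth $\mathbb Q$-homology plane with smooth completion $(X,D)$, Palka's Negativity Conjecture [P3, 4.7] asserts that $\kappa(K_X+\frac12D)=-\infty$. Pełka [Pe] classified the planes of general type which satisfy it. Earlier, Miyanishi and Sugie [MS] described those having a ruling with three punctures. In both works a bound on the degree of the boundary is a hypothesis. We show that a weaker bound of this kind always holds.

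**Theorem 1.2.** *Let $S'$ be a $\mathbb Q$-homology plane and let $(X,B)$ be an snc-minimal smooth completion of $S_0$. Put $N=11$ if $S'$ is smooth and $N=7$ if $S'$ is singular.*

1. *$K_X+\frac1NB$ is not big, and $\kappa(K_X+tB)=-\infty$ for every rational $t<\frac1N$.*
2. *$S_0$ has a ruling with at most $2N+5$ punctures.*
3. *$h^0(2K_X+B)\leq3$ if $S'$ is smooth, and $h^0(2K_X+B)\leq 2$ if $S'$ is singular.*

For a smooth plane of general type the number in (3) equals $\chi(\mathcal T_X(-\log B))$, which is the subject of the weak rigidity conjecture of Flenner and Zaidenberg (see [FZ], [P3, 4.3]). Theorem 1.2 does not classify $\mathbb Q$-homology planes, it does not decide what happens for the coefficient $\frac12$, and we do not claim that its constants are optimal.

The method is not restricted to acyclic surfaces, and in the general setting we determine the exact order of growth. We write $e(-)$ for the topological Euler characteristic.

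**Theorem 1.3.**

1. *A smooth rational affine surface $U$ with $\overline\kappa(U)=2$ has a ruling with at most $9e(U)^2+21e(U)+19$ punctures.*
2. *For every $m\geq4$ there is such a surface with $e(U)\leq3m+10$, all of whose rulings have at least $m(m-1)$ punctures.*

We study the adjoint systems $|jK_X+B|$. For an irreducible curve this is a classical method, see [KuM], [CC], [Ii]. In that setting a quadratic degree bound, $\sigma\leq(\omega+1)(\omega+2)$ in Iitaka's notation, is to our recollection due to Iitaka and Matsuda. Proposition 3.1 is an analogue for reducible boundaries, proved here from scratch. Related inequalities for polarized surfaces appear in [HS]. The idea of running the minimal model program on a $\mathbb Q$-homology plane with a fractional boundary is due to Palka [P3].

The proof is organized as follows. In section 3 we show that the sequence $h^0(jK_X+B)$ is strictly concave until it starts to decrease, and that it then decreases strictly until it vanishes. Its length is therefore bounded in terms of $h^0(2K_X+B)$. In section 4 we turn this bound into a ruling and prove Theorem 1.3(1). In section 5 we bound $h^0(2K_X+B)$ for $\mathbb Q$-homology planes, using endomorphisms of the logarithmic cotangent bundle instead of the Bogomolov–Miyaoka–Yau inequality. Section 6 contains the examples.

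## 2. Preliminaries

### 2.1. Divisors

Curves are irreducible and reduced. The canonical divisor of the surface under discussion is denoted by $K$. For a Weil divisor $W$ we write $h^i(W)$ and $\chi(W)$ for the corresponding invariants of $\mathcal O(W)$. A *$(b)$-curve* is a smooth rational curve of self-intersection $b$ on a smooth surface.

For the minimal model program and for inversion of adjunction we refer to [KM]. We use the Kawamata–Viehweg vanishing theorem in the following form: if $(Z,\Delta)$ is a projective klt surface and $W$ is a Weil divisor with $W-K-\Delta$ nef and big, then $h^1(W)=h^2(W)=0$.

For an effective divisor $B$ and $0<s<t$ we have
$$sK+B=\tfrac st(tK+B)+\left(1-\tfrac st\right)B. \tag{2.1}$$
Thus $sK+B$ is big if $tK+B$ is big. It is also big if $B$ is big and $tK+B$ is pseudoeffective.

### 2.2. Open surfaces

A *smooth pair* $(X,B)$ consists of a smooth projective surface and a reduced simple normal crossing (snc) divisor. Assume that $K+B$ is big. We use the following known facts.

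**(a)** Suppose $(X,B)$ is snc-minimal but not almost minimal. Then there is a $(-1)$-curve, not contained in $B$, which meets each connected component of $B$ at most once and transversally. Almost minimal models are obtained by contracting such curves and superfluous $(-1)$-curves of the boundary [Mi, 2.3.11].

**(b)** If $(X,B)$ is almost minimal then the Zariski decomposition of $K+B$ is $P+\operatorname{Bk}B$, with $\operatorname{Bk}B$ supported on $B$. The coefficients of $\operatorname{Bk}B$ lie in $[0,1)$, except on connected components of $B$ which are minimal resolutions of Du Val points, where they equal $1$ (see [P1, 2.3]).

**(c)** If $X-B$ is affine then $(K+B)^2\leq 3e(X-B)$ (see [P1, 2.5]).

**(d)** (Bogomolov–Sommese) No invertible subsheaf of $\Omega^1_X(\log B)$ is big [EV, 6.9].

### 2.3. Du Val surfaces

By a *Du Val surface* we mean a normal projective **rational** surface with at most Du Val singularities. Its canonical divisor is Cartier and is not pseudoeffective.

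**Lemma 2.1.** *Let $W$ be a Weil divisor on a Du Val surface $Z$.*

1. *$\chi(W+K)-\chi(W)=K\cdot W$. Hence $\chi(W+K)-2\chi(W)+\chi(W-K)=K^2$.*
2. *If $W$ is big then $\chi(W)\leq h^0(W)$.*
3. *If $K^2\geq0$ then $|-K|\neq\emptyset$, and $K\cdot M<0$ for every nef and big $M$.*
4. *If $\pi\colon Z\to Z'$ is a birational morphism of Du Val surfaces then $h^0(\pi_*W)\geq h^0(W)$ and $\chi(\pi_*W)\geq\chi(W)$.*

*Proof.* (1) By the Riemann–Roch theorem, $\chi(W)$ equals $1+\frac12W\cdot(W-K)$ plus terms which depend only on the local classes of $W$ at the singular points [Re, §9]. Adding the Cartier divisor $K$ does not change these terms.

(2) We have $h^2(W)=h^0(K-W)=0$, because $K$ is not big.

(3) Since $h^2(-K)=h^0(2K)=0$, we get $h^0(-K)\geq1+K^2>0$. So $K\cdot M\leq0$. Equality would give $K\equiv0$ by the Hodge index theorem, which is impossible.

(4) The sheaf $\pi_*\mathcal O(W)$ is a subsheaf of $\mathcal O(\pi_*W)$ with a quotient of finite length. The sheaf $R^1\pi_*\mathcal O(W)$ has finite length, so the Leray spectral sequence gives $\chi(W)\leq\chi(\pi_*\mathcal O(W))$. $\square$

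**Lemma 2.2.** *Let $B$ be a reduced divisor on a Du Val surface and let $t\geq3$. If a curve $\Gamma$ satisfies $(tK+B)\cdot\Gamma<0$ then $K\cdot\Gamma\leq0$.*

*Proof.* Otherwise $K\cdot\Gamma\geq1$. Then $B\cdot\Gamma<0$, so $\Gamma\subseteq B$. By adjunction $(K+B)\cdot\Gamma\geq(K+\Gamma)\cdot\Gamma\geq-2$. Hence $(tK+B)\cdot\Gamma\geq t-3\geq0$, a contradiction. $\square$

**Corollary 2.3.** *Let $(X,B)$ be a smooth pair with $X$ rational, and let $t\geq3$ be rational. All surfaces occurring in a run of the minimal model program for $(X,\frac1tB)$ are Du Val. For every integer $i\geq t$ the number $h^0(iK+B)$ is constant along the run.*

*Proof.* We argue by induction. Let $\pi$ be a step, contracting a curve $\Gamma$. By 2.2 we have $K\cdot\Gamma\leq0$, so $K\geq\pi^*\pi_*K$ and the new surface again has canonical singularities. Moreover $(iK+B)\cdot\Gamma<0$, so $iK+B\geq\pi^*\pi_*(iK+B)$. Thus all sections of $\pi_*(iK+B)$ lift. $\square$

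For $t=2$ Lemma 2.2 fails, but only on isolated components of $B$.

**Lemma 2.4.** *Let $B$ be a reduced divisor on a Du Val surface $Z$, such that $L=3K+B$ is nef. Let $C$ be the sum of all curves intersecting $2K+B$ negatively. Then:*

1. *every component of $C$ is a connected component of $B$, and it is a $(-3)$-curve if $Z$ is smooth,*
2. *$(Z,\frac13C)$ is klt,*
3. *the divisor $W=2K+B-\frac13C=\frac13(2L+B-C)$ is nef.*

*In particular, if $W$ is big then $h^0(L)=\chi(L)$.*

*Proof.* Let $\Gamma$ be a curve with $(2K+B)\cdot\Gamma<0$. Since $L\cdot\Gamma\geq0$, we have $K\cdot\Gamma\geq1$. Hence $\Gamma\subseteq B$ and
$$(K+B)\cdot\Gamma<-K\cdot\Gamma\leq-1.$$
So the different of $B-\Gamma$ on the normalization of $\Gamma$, which is effective, has degree smaller than one. By inversion of adjunction $(Z,B)$ is plt near $\Gamma$. In particular $\Gamma$ does not meet $B-\Gamma$, and (2) holds. The inequalities $-2\leq(K+\Gamma)\cdot\Gamma<-K\cdot\Gamma$ give $K\cdot\Gamma=1$ and $-3\leq\Gamma^2<-2$. This proves (1).

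The second expression for $W$ shows that $W$ is non-negative on all curves outside $B-C$. A component of $B-C$ is disjoint from $C$, so it meets $W$ as it meets $2K+B$, that is, non-negatively. This proves (3). The last assertion follows from the vanishing theorem, since $L=K+\frac13C+W$. $\square$

## 3. Adjoint systems

In this section $(X,B)$ is a smooth pair with $X$ rational and $B$ big. We assume that $B$ has $c\leq2$ connected components and that
$$h^1(2K+B)=0.$$
Put $a_j=h^0(jK+B)$.

**Proposition 3.1.** *Let $p\geq\max(1,a_2+c-1)$ be an integer and put $N=\frac12(p^2+3p+4)$. Then*
$$NK+B\ \text{ is not big, and }\ a_j\leq\max(0,N-j)\ \text{ for all }j\geq2. \tag{$*_N$}$$

For $p=1,2,3$ we get $N=4,7,11$. The proof uses two lemmas.

**Lemma 3.2.** *$a_3-a_2\leq\max(0,a_2+c-2)$.*

*Proof.* We may assume $a_3>0$. We first modify the pair, giving up the snc property, so that $3K+B$ becomes nef.

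Let $\Gamma$ be a curve with $(3K+B)\cdot\Gamma<0$. Then $\Gamma^2<0$, because $3K+B$ is effective, and $K\cdot\Gamma\leq0$ by 2.2. There are two possibilities.

- $\Gamma$ is a $(-1)$-curve with $B\cdot\Gamma\leq2$. We contract it by a morphism $\pi$ and replace $B$ by $\pi_*B$. We have $iK+B=\pi^*\pi_*(iK+B)+(i-B\cdot\Gamma)\Gamma$, so $a_2$ and $a_3$ do not change.
- $\Gamma$ is a $(-2)$-curve with $B\cdot\Gamma<0$. Then $\Gamma\subseteq B$ and $\Gamma\cdot(B-\Gamma)\leq1$. We replace $B$ by $B-\Gamma$. Every section of $iK+B$ vanishes on $\Gamma$, so again $a_2$ and $a_3$ do not change.

Neither operation increases the number of connected components of $B$. The first lowers the Picard number and the second lowers the number of components of $B$, so the process ends. We obtain a smooth rational surface with a reduced divisor $B$, having at most $c$ connected components, for which $L=3K+B$ is nef.

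If $K^2\geq0$ on this surface then $-K$ is effective by 2.1(3), so $a_3\leq a_2$. Assume $K^2\leq-1$, and let $C$ and $W$ be as in 2.4. The divisor $C$ consists of $s\leq2$ disjoint $(-3)$-curves, and $L\cdot C=0$.

We claim that $W$ is big. Otherwise $W^2=0$. Since $W$ and $L$ are nef and $3W=2L+(B-C)$, we get $W\cdot L=0$, and then $L^2=L\cdot(B-C)=0$. Hence $L\cdot B=L\cdot K=0$, and
$$W^2=\left(L-K-\tfrac13C\right)^2=K^2+\tfrac s3<0,$$
a contradiction.

By 2.4 we now have $a_3=\chi(3K+B)$. The divisor $2K+B$ is big, so $\chi(2K+B)\leq a_2$. By Serre duality $\chi(K+B)=1-\chi(\mathcal O_B)\geq1-c$. Therefore 2.1(1) gives
$$a_3=2\chi(2K+B)-\chi(K+B)+K^2\leq2a_2+c-2.\qquad\square$$

**Lemma 3.3.** *If $j\geq3$ and $jK+B$ is big then*
$$a_{j+1}-a_j\leq\max(-1,\ a_j-a_{j-1}-1).$$

*Proof.* Let $\pi\colon X\to Z$ be a run of the minimal model program for $(X,\frac1jB)$. Put $M_i=iK_Z+\pi_*B$ and $\chi_i=\chi(M_i)$. The surface $Z$ is Du Val and $M_j$ is nef and big. By 2.3, 2.1(2) and the vanishing theorem,
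$$\chi_{j+1}=a_{j+1},\qquad \chi_j\leq a_j.$$

If $K_Z\cdot M_j<0$ then $\chi_{j+1}<\chi_j$ by 2.1(1), so $a_{j+1}-a_j\leq-1$. Otherwise $K_Z^2\leq-1$ by 2.1(3), and 2.1(1) gives
$$a_{j+1}\leq2a_j-\chi_{j-1}-1.$$
It remains to prove that $\chi_{j-1}\geq a_{j-1}$.

Notice that $M_i$ is nef and big for $3\leq i\leq j$. Bigness follows from (2.1). A curve with $M_i\cdot\Gamma<0$ would have $K_Z\cdot\Gamma\leq0$ by 2.2, and hence $M_j\cdot\Gamma<0$, which is impossible.

*Case $j\geq5$.* The divisor $M_{j-2}$ is nef and big, so $\chi_{j-1}=h^0(M_{j-1})$. This is at least $a_{j-1}$ by 2.1(4).

*Case $j=4$.* Apply 2.4 to $L=M_3$. The divisor $W$ is big because $L$ is, so $\chi_3=h^0(M_3)\geq a_3$.

*Case $j=3$.* By 2.1(4) we have $\chi_2\geq\chi(2K_X+B)$. This is at least $a_2$, because $h^1(2K_X+B)=0$. $\square$

*Proof of Proposition 3.1.* Let $n\geq2$ be an integer such that $jK+B$ is big for all $3\leq j\leq n$. By 3.2 we have $a_3-a_2\leq p-1$. Then 3.3 gives, by induction,
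$$a_{j+1}-a_j\leq\max(-1,\ p+1-j)\qquad\text{for }2\leq j\leq n.$$
Since $a_2\leq p$ and $p+(p-1)+\dots+1=N-p-2$, summation yields
$$a_j\leq N-j\qquad\text{for }2\leq j\leq n+1.$$
In particular $0\leq a_{n+1}\leq N-n-1$, so $n<N$. By (2.1), $NK+B$ is not big.

Now take $n$ maximal, so that $(n+1)K+B$ is not big. Since $B$ is big, (2.1) shows that $a_j=0$ for $j>n+1$. $\square$

## 4. Rulings

**Proposition 4.1.** *Let $(X,B)$ be a smooth pair with $X$ rational and $B$ big. Assume that $(*_N)$ holds for some integer $N\geq3$. Then $X-B$ has a ruling with at most $2N+5$ punctures. It is the restriction of a $\mathbb P^1$-ruling of $X$, or of the blowup of $X$ at one point of $B$.*

*Proof.* Put $t=N+\frac1{10}$. By (2.1) the divisor $tK+B$ is not pseudoeffective. So the minimal model program for $(X,\frac1tB)$ gives a birational morphism $\pi\colon X\to Z$ onto a Mori fiber space, and $Z$ is Du Val by 2.3. Put $\overline B=\pi_*B$.

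*Case 1: $Z$ is fibered over a curve.* A general fiber $F$ avoids the images of the contracted curves. It satisfies $\overline B\cdot F<2t$, hence $\overline B\cdot F\leq2N$, and we are done.

In the remaining cases $Z$ has Picard number one, $-K_Z$ is ample, and $\overline B\equiv-\tau K_Z$ with $0<\tau<t$.

*Case 2: $Z$ is singular.* The morphism $\pi$ factors through the minimal resolution $\epsilon\colon Y\to Z$. Let $R$ be the reduced exceptional divisor of $\epsilon$, and let $F$ be a general fiber of any $\mathbb P^1$-ruling of $Y$.

A del Pezzo surface of Picard number one with Du Val singularities has at most four singular points [MZ]. Each connected component of $R$ is a tree of $(-2)$-curves, so $R^2\geq-8$. Put $d=K_Y^2\geq1$. The classes $R$ and $F+\frac2dK_Y$ lie in the negative definite space $K_Y^\perp$, and $(F+\frac2dK_Y)^2=-\frac4d$. The Cauchy–Schwarz inequality gives
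$$(R\cdot F)^2=\left(R\cdot\left(F+\tfrac2dK_Y\right)\right)^2\leq32.$$
The direct image of $B$ on $Y$ is at most $\epsilon^*\overline B+R$. So the induced $\mathbb P^1$-ruling of $X$ satisfies
$$B\cdot F\leq2\tau+\sqrt{32}<2N+6.$$

*Case 3: $Z=\mathbb P^2$.* The degree $d$ of $\overline B$ is smaller than $3t$, so $d\leq3N$. Let $x\in\overline B$ be a point of maximal multiplicity $m$. Put $k=\max(m,2)$ and $u=d-3k$.

The projection from $x$ is a morphism on $X$, unless $\pi$ is an isomorphism over $x$. In the latter case it is a morphism on the blowup of $X$ at $\pi^{-1}(x)\in B$. The number of punctures of its restriction to $X-B$ is at most
$$d-m+1\leq2k+u+2.$$
If $u<0$ then $2k+u+2=\frac13(2d+u)+2\leq2N+2$.

Assume $u\geq0$. All points of $\overline B$, including infinitely near ones, have multiplicity at most $k$. Hence $kK_X+B\geq\pi^*(kK_Z+\overline B)$, and so $a_k\geq h^0(\mathcal O_{\mathbb P^2}(u))\geq u+1$. By $(*_N)$ we get $k+u+1\leq N$, so $2k+u+2\leq2N$. $\square$

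For a smooth pair with $X$ rational put $p_a(B)=1+\frac12B\cdot(K+B)$. The Riemann–Roch theorem gives
$$\chi(2K+B)=(K+B)^2+2-p_a(B). \tag{4.1}$$

*Proof of Theorem 1.3(1).* Let $(X_0,B_0)$ be a smooth completion of $U$ and let $\sigma\colon(X_0,B_0)\to(X,B)$ be a morphism onto an almost minimal model. Since $U$ is affine, $B$ is connected and big. By 2.2(a) the surface $X-B$ is obtained from $U$ by successively removing affine lines, so $e(X-B)\leq e(U)$.

By 2.2(b) we have $K+B=\lceil P\rceil$, so $2K+B$ has no higher cohomology. Since $p_a(B)\geq0$, formula (4.1) and 2.2(c) give
$$a_2\leq3e(U)+2.$$
Apply 3.1 and 4.1 with $p=3e(U)+2$. We get a ruling of $X-B$ whose number of punctures is at most
$$p^2+3p+9=9e(U)^2+21e(U)+19.$$

It remains to extend this ruling to $U$. It is defined on all of $X$, except possibly at one point $x\in B$, where it is resolved by a single blowup. If $\sigma$ is an isomorphism over $x$ then $\sigma^{-1}(x)\in B_0$. Otherwise $\sigma$ factors through the blowup of $x$. In both cases the ruling is a morphism on $U$, and the number of punctures does not increase. $\square$

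## 5. $\mathbb Q$-homology planes

For a vector bundle $\mathcal E$ let $\mathcal{E}nd_0\,\mathcal E$ denote its sheaf of traceless endomorphisms. Bounding Chern classes by means of $\chi(\mathcal{E}nd_0\,\mathcal E)$ is a standard device for stable bundles on rational surfaces, where one uses a polarization intersecting $K$ negatively. In our situation the Bogomolov–Sommese theorem takes the place of such a polarization.

**Lemma 5.1.** *Let $(X,B)$ be a smooth pair with $X$ rational, such that $B$ and $K+B$ are big. Put $\mathcal E=\Omega^1_X(\log B)$. Then $\mathcal E$ has no nonzero nilpotent endomorphism, $h^0(\mathcal{E}nd_0\,\mathcal E)\leq1$ and $h^2(\mathcal{E}nd_0\,\mathcal E)=0$. Consequently*
$$3+(K+B)^2-4e(X-B)=\chi(\mathcal{E}nd_0\,\mathcal E)\leq1.$$

*Proof.* Let $T=0$ or $T=K$. Suppose $\varphi\colon\mathcal E\to\mathcal E(T)$ is a nonzero map with zero trace and zero determinant. Its kernel is an invertible sheaf $\mathcal O(A)$. Since $\varphi^2=0$, we get a nonzero map $\mathcal E/\mathcal O(A)\to\mathcal O(A+T)$. The double dual of $\mathcal E/\mathcal O(A)$ is $\mathcal O(K+B-A)$, so
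$$|2A-(K+B-T)|\neq\emptyset.$$
The divisor $K+B-T$ equals $K+B$ or $B$, so it is big. Hence $A$ is big, which contradicts 2.2(d).

Take $T=K$. The determinant of any map $\mathcal E\to\mathcal E(K)$ lies in $H^0(2K)=0$. So $H^0(\mathcal{E}nd_0\,\mathcal E\otimes\mathcal O(K))=0$, and $h^2(\mathcal{E}nd_0\,\mathcal E)=0$ by Serre duality.

Take $T=0$. The determinant is a complex quadratic form on $H^0(\mathcal{E}nd_0\,\mathcal E)$ with no nontrivial zero, so this space has dimension at most one.

The displayed equality is the Riemann–Roch formula, with $c_1(\mathcal E)=K+B$ and $c_2(\mathcal E)=e(X-B)$. $\square$

Let now $S'$ and $(X,B)$ be as in Theorem 1.2. Write $B=D+\widehat E$, where $D$ is the divisor at infinity and $\widehat E$ lies over the singular points. The surface $S'$ is affine ([Fu, 2.5], [P2, 1.1]), so $D$ is connected and big.

Assume for the next two propositions that $\overline\kappa(S_0)=2$. The following facts are known.

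- $S'$ has at most one singular point, and it is a quotient singularity [P2, 1.3].
- $X$ is rational [GPS], and $D$ is a rational tree (see [Fu, §2], [P2, §3]).
- $S'$ contains no topologically contractible curve [MT], [GM].

A curve as in 2.2(a) would meet $D$ exactly once and would give a contractible curve on $S'$. Hence $(X,B)$ is almost minimal.

**Proposition 5.2.** *If $S'$ is smooth then $h^0(2K+B)\leq3$ and $(X,B)$ satisfies $(*_{11})$.*

*Proof.* We have $B=D$, $p_a(D)=0$ and $e(X-D)=1$. By 2.2(b) and the vanishing theorem, $2K+D$ has no higher cohomology. By (4.1) we have $a_2=(K+D)^2+2$, so 5.1 reads
$$a_2-3=\chi(\mathcal{E}nd_0\,\mathcal E)\leq1.$$

Suppose $a_2=4$. Then $(K+D)^2=2$, $h^0(\mathcal{E}nd_0\,\mathcal E)=1$ and $h^1(\mathcal{E}nd_0\,\mathcal E)=0$. A nonzero traceless endomorphism has two distinct constant eigenvalues, so $\mathcal E=\mathcal O(A)\oplus\mathcal O(A')$ for some divisors $A,A'$. Thus
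$$\mathcal{E}nd_0\,\mathcal E=\mathcal O\oplus\mathcal O(A-A')\oplus\mathcal O(A'-A),$$
and the last two summands have no cohomology. Comparing their Euler characteristics we get $K\cdot A=K\cdot A'$.

By Deligne's theorem [De, 3.2.13], $H^i(X,\mathcal E)$ is a subquotient of $H^{i+1}(S',\mathbb C)=0$. So $\chi(A)=\chi(A')=0$, and therefore $A^2=A'^2$. Since $A\cdot A'=c_2(\mathcal E)=1$ and $(A+A')^2=2$, we obtain
$$A^2=A'^2=0,\qquad A\cdot(K+D)=A'\cdot(K+D)=1.$$

We have $(A+A')\cdot D=-2$, so we may assume $A\cdot D<0$. For small rational $\varepsilon>0$ the class $A-\varepsilon D$ has positive square and meets $K+D$ positively. The divisor $K+D$ is big and has positive square, so $A-\varepsilon D$ lies in the positive cone and is big. Then $A$ is big, contrary to 2.2(d).

Thus $a_2\leq3$, and we apply 3.1 with $c=1$ and $p=3$. $\square$

**Proposition 5.3.** *If $S'$ is singular then $h^0(2K+B)\leq2$ and $(X,B)$ satisfies $(*_7)$.*

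*Proof.* Now $B$ is a disjoint union of two rational trees, so $p_a(B)=-1$. Moreover $e(X-B)=0$. By (4.1) and 5.1,
$$\chi(2K+B)=(K+B)^2+3\leq1.$$

Assume the singular point is not Du Val. By 2.2(b) the divisor $2K+B$ has no higher cohomology, so $h^0(2K+B)\leq1$. We apply 3.1 with $c=2$ and $p=2$.

Assume the singular point is Du Val. Then $\lceil P\rceil=K+D$ by 2.2(b), so $2K+D$ has no higher cohomology. The components of $\widehat E$ are orthogonal to $K$ and to $D$, and $\widehat E^2=-2$. Hence
$$h^0(2K+D)=\chi(2K+B)+1\leq2.$$
By 3.1 with $c=1$ and $p=2$, the pair $(X,D)$ satisfies $(*_7)$. Since $\widehat E$ is negative definite and its components are orthogonal to $jK+D$, we have $h^0(r(jK+B))=h^0(r(jK+D))$ for all $j,r\geq1$ (cf. [P1, 2.7]). So both assertions hold for $(X,B)$. $\square$

*Proof of Theorem 1.2.* If $\overline\kappa(S_0)=2$, the theorem follows from 5.2, 5.3, 4.1 and (2.1).

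Assume $\overline\kappa(S_0)<2$. By (2.1) the divisor $sK+B$ is not pseudoeffective for any $s>1$, which gives (1) and (3). If $X$ is rational then $(*_3)$ holds, and (2) follows from 4.1. If $X$ is not rational then $S_0$ has a ruling with two punctures by [P2, 1.2]. $\square$

## 6. Constructions

The examples for Theorem 1.3(2) are complements of singular members of the Du Val linear systems. The general members of these systems were studied in [ABFS].

**Construction 6.1.** Let $Y$ be the blowup of $\mathbb P^2$ at nine points of a smooth cubic. Let $J\in|-K_Y|$ be the proper transform of the cubic and let $E$ be one of the exceptional curves. We choose the points very general, so that the restriction $\operatorname{Pic}Y\to\operatorname{Pic}J$ is injective. Then every curve other than $J$ meets $J$. The divisor $H_g=E+gJ$ satisfies
$$H_g^2=2g-1,\qquad H_g\cdot J=1,\qquad H_g\cdot E=g-1,\qquad p_a(H_g)=g.$$
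For $g\geq2$ it is ample by Nakai's criterion, and $h^0(H_g)\geq g+1$ by the Riemann–Roch theorem.

Fix $m\geq4$ and a point $x\in Y-J$. Having multiplicity at least $m$ at $x$ imposes at most $\frac12m(m+1)$ linear conditions. So some member of $|H_{m(m+1)/2}|$ has this property. Its intersection number with $J$ is one, hence it has the form $\Gamma+kJ$, where $k\geq0$ and $\Gamma\neq J$ is a curve. Put $U=Y-\Gamma$.

*Proof of Theorem 1.3(2).* We have $\Gamma\sim H_g$ with $g=p_a(\Gamma)$. Since $x\notin J$, the multiplicity of $\Gamma$ at $x$ is at least $m$. Therefore
$$\tfrac12m(m-1)\leq g\leq\tfrac12m(m+1).$$
In particular $\Gamma$ is ample and $U$ is affine. By the genus formula all multiplicities of $\Gamma$ are at most $m+1$. Notice that $m+1\leq g$, because $m\geq4$.

We first estimate $e(U)$. Let $\tilde g$ be the geometric genus of $\Gamma$. For $y\in\Gamma$ let $\delta_y$ be the delta invariant and $r_y$ the number of branches. We have $r_y-1\leq\delta_y$, $r_x-1\leq m$ and
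$$\tilde g+\sum_{y\neq x}\delta_y=g-\delta_x\leq m.$$
Hence $e(\Gamma)=2-2\tilde g-\sum_y(r_y-1)\geq2-3m$, and
$$e(U)=12-e(\Gamma)\leq3m+10.$$

Let $\pi\colon X\to Y$ be any sequence of blowups over $\Gamma$ for which the reduced preimage $B$ of $\Gamma$ is snc. All multiplicities of $\Gamma$, including those at infinitely near points, are at most $g$. So
$$gK_X+B\geq\pi^*(gK_Y+\Gamma)\sim\pi^*E\geq0.$$
Since $B$ is big, (2.1) gives $\overline\kappa(U)=2$.

Finally, suppose $U$ has a ruling with $n$ punctures. Choose $\pi$ so that the ruling extends to a $\mathbb P^1$-ruling of $X$, and let $F$ be its general fiber. Then
$$0\leq(gK_X+B)\cdot F=n-2g,$$
so $n\geq m(m-1)$. $\square$
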